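\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\red}{\operatorname{red}}

\begin{document}

\title[Sextic double solids: an elementary proof]{An elementary proof that a very general sextic double solid is not stably rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Beauville's theorem that the double cover of $\PP^3$ branched along a very general sextic surface is not stably rational. We reduce one rational curve modulo $2$ and compare the degrees of two polynomials. The proof uses no specialization theorem, no Chow or Brauer groups, no cohomology and no resolution of singularities. It also applies to the explicit smooth threefold $w^2=x_0^5x_1+x_1^5x_2+x_2^5x_3+x_3^5x_0$.
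\end{abstract}

\maketitle

\section{Introduction}

A complex variety $X$ is \emph{stably rational} if $X\times\PP^m$ is rational for some $m$. For a sextic form $f\in\C[x_0,\dots,x_3]$, let $X_f$ be the double cover $w^2=f$ of $\PP^3$. Throughout,
\[
g=x_0^5x_1+x_1^5x_2+x_2^5x_3+x_3^5x_0 .
\]

\begin{theorem}\label{main}
Let $f$ be a complex sextic form. Suppose that $\C$ has a non-archimedean absolute value for which $|2|<1$ and every coefficient of $f-g$ has absolute value $<1$. Then $X_f$ is not stably rational.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] \textup{(Beauville \cite{B})} The double cover of $\PP^3_\C$ branched along a very general sextic surface is not stably rational. It suffices that the surface, as a point of the space $\PP^{83}$ of sextics, lie on none of the countably many hypersurfaces defined over $\Q$.
\item[(b)] The threefold $X_g$ is smooth and is not stably rational over $\C$.
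\end{enumerate}
\end{corollary}

\subsection*{Previous proofs}
Smooth sextic double solids are irrational by Iskovskikh \cite{I}. Beauville \cite{B} proved Corollary~\ref{cor}(a) using Voisin's specialization theorem for decompositions of the diagonal \cite{V}. He degenerates to a double solid with $31$ nodes, and uses a Brauer class to show that its resolution has torsion in $H^3$, which is the Artin--Mumford obstruction. An earlier nodal example with such torsion is in \cite{IKP}.

Colliot-Th\'el\`ene and Pirutka \cite{CP2} gave a second proof, which also shows that examples exist over number fields; Okada \cite{O} generalized it. Following Koll\'ar \cite{K1} and Totaro \cite{T}, they degenerate to an inseparable double cover in characteristic $2$. Their proof needs a resolution of this cover, the universal $CH_0$-triviality of that resolution, the regularity of Koll\'ar's differential forms on it, Totaro's theorem that such forms obstruct universal $CH_0$-triviality, and the specialization theorem of \cite{CP1}.

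The general method has since been streamlined. Schreieder \cite{S} avoids explicit resolutions by using unramified cohomology and alterations. Colliot-Th\'el\`ene \cite{C1,C2} specializes $R$-equivalence in place of zero-cycles, and then applies an invariant of the special fibre. The specialization theorems of Nicaise--Shinder \cite{NS} and Kontsevich--Tschinkel \cite{KT} avoid cycles, but they rest on weak factorization and need irrational varieties as input.

\subsection*{What is new}
The contribution of this note is a proof that needs none of this machinery. If $X_f$ is stably rational, then a rational curve defined over its function field joins the generic point to a constant point. Modulo $2$ this curve breaks into a chain. We do not transport an invariant along the chain. The point is that \emph{its first nonconstant link already cannot exist}.

That link is found by a substitution $t\mapsto\gamma t$ (Lemma~\ref{rescale}). If it has degree $e>0$, then a form of degree $5e$ divides a nonzero form of degree $3e$, which is absurd (Lemma~\ref{degree}). The singular points of the reduction are handled by the single identity \eqref{log}. To my knowledge this argument and the explicit example in Corollary~\ref{cor}(b) are new. The proofs in \cite{B,CP2} also exclude a decomposition of the diagonal, about which we make no claim.

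Two ideas are borrowed. Reduction to an inseparable double cover is due to Koll\'ar \cite{K1}. Lemma~\ref{degree} is an explicit variant of his theorem that general such covers are not separably uniruled, and the function $\lambda$ in its proof is his twisted $2$-form evaluated on two derivations. Specializing a rational curve through the generic point follows \cite{CP1,C1,C2}. Lemma~\ref{rescale} is an elementary fragment of the specialization of $R$-equivalence, due to Koll\'ar \cite{K2} and Madore.

\subsection*{Prerequisites}
All absolute values are non-archimedean. An element is \emph{integral} if its absolute value is at most $1$, and a bar denotes its image in the residue field. We use three textbook facts; see \cite[Chs.~2--3]{EP} and \cite[Chs.~VIII, XII]{L}.
\begin{enumerate}
\item[(F1)] (Gauss's lemma.) Let $K$ have an absolute value with residue field $k$, and let $T$ be a set of variables. The maximum of the absolute values of the coefficients is multiplicative on $K[T]$. It defines an absolute value on $K(T)$ with value group $|K^*|$ and residue field $k(T)$.
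\item[(F2)] An absolute value extends to any algebraic extension. For a finite extension, the residue degree times the index of the value groups is at most the degree.
\item[(F3)] A derivation of a field extends to any finite separable extension.
\end{enumerate}

\section{A degree count in characteristic 2}

Let $L$ be a field of characteristic $2$ with two derivations $D,E\colon L\to L$. They act on polynomials over $L$ coefficient by coefficient, hence on rational functions, and they kill squares. Put
\[
\{a,b\}=Da\cdot Eb-Ea\cdot Db .
\]
This bracket is a derivation in each argument, and $\{a,a\}=0$.

\begin{lemma}\label{degree}
Let $y_1,y_2,y_3\in L(t)$. If $g(1,y_1,y_2,y_3)$ is a square in $L(t)$ and $\{y_2,y_3\}\neq0$, then $y_1,y_2,y_3\in L$.
\end{lemma}

\begin{proof}
Put $t=t_1/t_0$ and $R=L[t_0,t_1]$. Write $y_i=p_i/p_0$, where $p=(p_0,\dots,p_3)$ consists of forms in $R$ of the same degree $e$ with no common factor. We must show that $e=0$. With indices modulo $4$, put
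\[
g_i=\frac{\partial g}{\partial x_i}(p)=p_i^4\,p_{i+1}+p_{i-1}^5 .
\]
Euler's identity and the fact that $g(p)$ is a square give
\[
\sum g_i\,p_i=6g(p)=0,\qquad \sum g_i\,Dp_i=D(g(p))=0,\qquad \sum g_i\,Ep_i=E(g(p))=0 .
\]
So the vector $(g_i)$ lies in the kernel of the $3\times4$ matrix with rows $p$, $Dp$, $Ep$. So does the vector $(m_i)$, where $m_i$ is the minor obtained by deleting the column of $p_i$; there are no signs in characteristic $2$. We have
\[
m_1=p_0^3\,\{y_2,y_3\},\qquad g_1=p_0^5\,a,\qquad\text{where } a=1+y_1^4y_2 .
\]
(For the first formula, write $p=p_0\cdot(1,y_1,y_2,y_3)$ and subtract multiples of the first row from the other two.) Thus $m_1\ne0$, and the kernel is a line. Also $a\neq0$, since otherwise $y_2$ would be a square and $\{y_2,y_3\}$ would vanish. Hence
\[
m_i=\lambda g_i\quad\text{for all } i,\qquad\text{where }\lambda=\frac{m_1}{g_1}=\frac{\{y_2,y_3\}}{p_0^2\,a}\neq0 .
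\]
Since $\lambda$ is homogeneous of degree $3e-5e=-2e$, it suffices to prove that $\lambda\in R$. So let $\pi\in R$ be irreducible. We show that $\lambda$ lies in the local ring $R_{(\pi)}$, which is stable under $D$ and $E$.

If $\pi$ does not divide some $g_i$, then $\lambda=m_i/g_i\in R_{(\pi)}$. Suppose that $\pi$ divides every $g_i$. If $\pi$ divided one $p_i$, it would divide $p_{i-1}$, and hence all four. So all $p_i$ and $y_i$ are units of $R_{(\pi)}$. Modulo $\pi$, the vanishing of $g_0,g_1,g_3$ reads
\[
y_1\equiv y_3^5,\qquad y_1^4y_2\equiv1,\qquad y_3^4\equiv y_2^5 .
\]
Therefore $y_3^{104}\equiv y_1^{20}y_2^5\equiv1$. Put $b=1+y_3^{13}$. Then $b^8=1+y_3^{104}\equiv0$, so $b=\pi c$ with $c\in R_{(\pi)}$.

Now $\{a,b\}=y_1^4y_3^{12}\{y_2,y_3\}$, so $\lambda$ is a unit times $\{a,b\}/a$. Write $a=\varepsilon\pi^n$ with $\varepsilon$ a unit. The Leibniz rule gives
\begin{equation}\label{log}
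\frac{\{a,b\}}{a}=\frac{\{\varepsilon,b\}}{\varepsilon}+n\,\frac{\{\pi,\pi c\}}{\pi}
=\frac{\{\varepsilon,b\}}{\varepsilon}+n\,\{\pi,c\},
\end{equation}
which lies in $R_{(\pi)}$.
\end{proof}

\section{Rescaling a rational curve}

Let $F$ be a field with an absolute value and residue field $L$, and assume that the group $|F^*|$ is divisible. For $A\in F^4$, let $\|A\|$ be the largest absolute value of a coordinate. If $A\ne0$, scaling $A$ to norm $1$ and reducing gives a well-defined point $\red(A)\in\PP^3(L)$.

\begin{lemma}\label{rescale}
Let $p(t)=A_0+A_1t+\dots+A_nt^n$, where $A_j\in F^4$, the vectors $A_0,A_n$ are nonzero, and $\red(A_0)\neq\red(A_n)$. Then there are $\beta,\gamma\in F^*$ such that $q(t)=\beta\,p(\gamma t)$ has integral coefficients, and $\bar q(t)$ defines a nonconstant map $\PP^1_L\to\PP^3_L$ sending $0$ to $\red(A_0)$.
\end{lemma}

\begin{proof}
Consider only indices $j$ with $A_j\ne0$. Call $j$ \emph{far} if $\red(A_j)\neq\red(A_0)$. Say that $j$ \emph{dominates} at a real number $r>0$ if it maximizes $\|A_j\|r^j$. For small $r$ only $0$ dominates, and for large $r$ the far index $n$ dominates. By continuity there is a least $\rho>0$ at which some far index $j$ dominates.

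Let $i$ be the smallest index that dominates at $\rho$. It also dominates slightly below $\rho$, so it is not far. In particular $i<j$. Since $\rho^{\,j-i}=\|A_i\|/\|A_j\|$ and $|F^*|$ is divisible, we have $\rho=|\gamma|$ for some $\gamma\in F^*$. Choose $\beta$ with $|\beta|\,\|A_i\|\rho^i=1$. Then $q$ has integral coefficients, and
\[
\bar q(t)=t^i\,(B_i+\dots+B_jt^{\,j-i}+\cdots),
\]
where $B_i,B_j\in L^4$ are nonzero and represent $\red(A_i)=\red(A_0)$ and $\red(A_j)$. So the map sends $0$ to $\red(A_0)$. It is nonconstant because $B_i$ and $B_j$ are not proportional.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ be the residue field of $\C$. It has characteristic $2$, and $\bar f=g$.

\smallskip
\emph{Step 1: the function field and its reduction.}
Let $F=\C(u_1,u_2,u_3)(w)$, where the $u_i$ are variables and $w^2=f(1,u_1,u_2,u_3)$. Extend the absolute value to $\C(u_1,u_2,u_3)$ by (F1), and then to $F$ by (F2). Let $L$ be the residue field of $F$. The elements $v_i=\bar u_i$ are algebraically independent over $k$, and $z=\bar w$ satisfies
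\begin{equation}\label{red}
z^2=v_1+v_1^5v_2+v_2^5v_3+v_3^5 .
\end{equation}
The derivative of the right side with respect to $v_1$ is $1+v_1^4v_2\neq0$. This has two consequences.

First, the right side is not a square in $k(v_1,v_2,v_3)$. By (F2), $F$ has degree $2$ over $\C(u_1,u_2,u_3)$, its residue field is $L=k(v_1,v_2,v_3,z)$, and $|F^*|=|\C^*|$, which is divisible. In particular $F$ is the function field of the affine chart $Y\colon w^2=f(1,u_1,u_2,u_3)$ of $X_f$.

Second, \eqref{red} makes $v_1$ separable algebraic over $k(v_2,v_3,z)$. So $v_2,v_3,z$ are algebraically independent over $k$. By (F3), the derivations $\partial/\partial v_2$ and $\partial/\partial v_3$ of $k(v_2,v_3,z)$ extend to derivations $D,E$ of $L$. They satisfy $\{v_2,v_3\}=1$.

\smallskip
\emph{Step 2: a curve through the generic point.}
Suppose that $X_f$ is stably rational. Then a dense open set $U\subset Y\times\A^m$ is isomorphic to an open set $V\subset\A^{m+3}$. Let $\psi\colon V\to Y$ be the resulting projection, and let $\eta=(u_1,u_2,u_3,w)\in Y(F)$ be the generic point. Choose $s\in\C^m$ such that $U$ meets $Y\times\{s\}$. Then $(\eta,s)\in U(F)$, so $\eta=\psi(P)$ for some $P\in V(F)$. Choose any $Q\in V(\C)$. The rational map
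\[
\PP^1_F\dashrightarrow Y_F,\qquad t\longmapsto\psi\Bigl(\frac{P+tQ}{1+t}\Bigr),
\]
is defined at $0$ and $\infty$, with values $\eta$ and $\psi(Q)$.

Write its projection to $\PP^3$ as a vector $p(t)=A_0+\dots+A_nt^n$ of four polynomials with no common factor, where $A_n\neq0$. Since the curve comes from $Y$, the polynomial $f(p(t))$ is a square in $F(t)$, and hence in $F[t]$. The vectors $A_0$ and $A_n$ represent the values at $0$ and $\infty$. Thus $\red(A_0)=(1:v_1:v_2:v_3)$ and $\red(A_n)\in\PP^3(k)$, and these two points are different.

\smallskip
\emph{Step 3: reduction of the curve.}
Take $q(t)=\beta\,p(\gamma t)$ as in Lemma~\ref{rescale}. Then $f(q(t))=\beta^6f(p(\gamma t))=W(t)^2$ for some $W\in F[t]$. Since $W^2$ has integral coefficients, so does $W$, by (F1). Reducing gives $g(\bar q)=\overline W^{\,2}$.

By Lemma~\ref{rescale}, the functions $y_i=\bar q_i/\bar q_0\in L(t)$ are regular at $t=0$ with $y_i(0)=v_i$, and they are not all in $L$. Moreover $g(1,y_1,y_2,y_3)=(\overline W/\bar q_0^{\,3})^2$. The derivations $D$ and $E$ commute with evaluation at $t=0$, so $\{y_2,y_3\}$ takes the value $\{v_2,v_3\}=1$ there, and is nonzero. This contradicts Lemma~\ref{degree}.
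\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Suppose that the coefficients of $f$ satisfy no nonzero homogeneous polynomial equation over $\Q$. Multiply $f$ by a complex number that is transcendental over the field they generate. This does not change $X_f$ up to isomorphism, and it makes the $84$ coefficients algebraically independent over $\Q$. The coefficients of $h=(f-g)/2$ are then algebraically independent too, so they belong to a transcendence basis $T$ of $\C$ over $\Q$. Extend the $2$-adic absolute value to $\Q(T)$ by (F1), and then to $\C$ by (F2). Every coefficient of $f-g=2h$ has absolute value $|2|<1$, so Theorem~\ref{main} applies.

(b) Theorem~\ref{main} applies to $f=g$ with any extension of the $2$-adic absolute value to $\C$. It remains to check that the surface $g=0$ is smooth. At a singular point, $5x_i^4x_{i+1}+x_{i-1}^5=0$ for all $i$. The monomials $M_i=x_i^5x_{i+1}$ then satisfy $M_{i-1}=-5M_i$, so $M_0=625M_0$. Hence some coordinate vanishes, and the equations force all four to vanish, which is impossible.
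\end{proof}

\begin{remark}
Stable rationality was used only to find an open subset $V$ of an affine space and a morphism $\psi\colon V\to Y$ with $\eta\in\psi(V(F))$, that is, a morphism with a rational section. So the threefolds in Theorem~\ref{main} and Corollary~\ref{cor} are not even retract rational.
\end{remark}

\end{document}
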